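\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
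\DeclareMathOperator{\spec}{sp}
\numberwithin{equation}{section}

\title{Extremal singular values of random matrix products by Lindeberg replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn proved that the largest singular values of a product of order $N$ independent, right unitarily invariant $N\times N$ matrices have the same limit as those of Brownian motion on $\GL(N,\C)$. We give a short proof of this theorem. The factors are replaced one at a time by Brownian increments, with reciprocal characteristic polynomials as test functions, and each replacement is controlled by a Taylor expansion in one real variable. The proof also removes the hypothesis that the singular values of the factors stay away from $0$ and $\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X(1),X(2),\ldots$ be independent complex $N\times N$ random matrices, and form the products
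\[ Y(M) := X(M)\cdots X(1). \]
When $M$ is proportional to $N$, the logarithms of the top singular values of $Y(M)$ have fluctuations and spacings of order one. Ahn \cite{Ahn23} showed that their limit is universal among \emph{right unitarily invariant} factors, meaning that $X(m)U$ is distributed as $X(m)$ for each unitary $U$. His proof goes through exact formulas for observables and fine asymptotics of multivariate Bessel functions.

The purpose of this paper is to derive the theorem from the first few moments of the diagonal entries of $X(m)^*X(m)$. No result of \cite{Ahn23} is used, and the limit is constructed along the way.

We write $\Tr$ for the trace, $\tr := N^{-1}\Tr$ for the normalized trace, and $|X|^2 := X^*X$. The notation $A\ge0$ means that $A$ is positive semidefinite. Spectra are counted with multiplicity, and $C$ denotes an absolute constant which may change from line to line.

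\subsection{Brownian motion on \texorpdfstring{$\GL(N,\C)$}{GL(N,C)}}

We begin with the reference model, normalized as in \cite{Ahn23}.

\begin{definition}
Let $\sW$ be an $N\times N$ matrix process such that the real and imaginary parts of its entries are independent standard Brownian motions. \emph{Brownian motion on $\GL(N,\C)$} is the solution of
\[ d\sY^{(N)} = \sY^{(N)}\circ d\sW, \qquad \sY^{(N)}(0) = 1_N. \]
The logarithms of its squared singular values are denoted $\xi_1^{(N)}(t)\ge\cdots\ge\xi_N^{(N)}(t)$.
\end{definition}

\begin{theorem}[Ahn]\label{thm:limit}
There is a process $\bxi(t) = (\xi_1(t)\ge\xi_2(t)\ge\cdots)$, $t>0$, with real coordinates, such that for every $h\ge 1$
\[ \Big(\xi_j^{(N)}(\tfrac t4) - \tfrac{Nt}{2} - \log N\Big)_{j\le h} \longrightarrow \big(\xi_j(t)\big)_{j\le h} \]
in finite dimensional distributions as $N\to\infty$.
\end{theorem}

The line ensemble $\bxi$ of \cite[Theorem 1.3]{Ahn23} is by definition this limit, taken there in the stronger topology of continuous paths. Only its finite dimensional distributions enter the universality theorem. We prove Theorem \ref{thm:limit} in Section \ref{sec:limit}.

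\subsection{Main result}

Call a random matrix $X$ \emph{isotropic} if $U^*|X|^2U$ is distributed as $|X|^2$ for each unitary $U$. Right unitarily invariant matrices are isotropic. For an $N\times N$ matrix $X\ne0$, put
\[ \tau(X) := \frac1N\,\frac{\tr(|X|^4) - (\tr|X|^2)^2}{(\tr|X|^2)^2}. \]
Since $\Tr(|X|^4)\le(\Tr|X|^2)^2$, we always have $0\le\tau(X)\le1$.

\begin{theorem}\label{thm:main}
For each $N$, let $X^{(N)}(1),X^{(N)}(2),\ldots$ be independent, isotropic, almost surely nonzero complex $N\times N$ random matrices. Let $y_1^{(N)}(M)\ge\cdots\ge y_N^{(N)}(M)$ be the squared singular values of $X^{(N)}(M)\cdots X^{(N)}(1)$. Assume that for every $t>0$
\begin{equation}\label{eq:clock}
\cV_N(t) := \sum_{m=1}^{\lfloor tN\rfloor}\tau\big(X^{(N)}(m)\big) \longrightarrow \gamma(t) \qquad\text{in probability},
\end{equation}
where $\gamma:\R_{>0}\to\R_{>0}$ is continuous and $\gamma(0+)=0$. Then for every $h\ge1$,
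\begin{equation}\label{eq:main}
\bigg(\log y_j^{(N)}(\lfloor tN\rfloor) - \sum_{m=1}^{\lfloor tN\rfloor}\log\tr|X^{(N)}(m)|^2 - \log N\bigg)_{j\le h} \longrightarrow \big(\xi_j(\gamma(t))\big)_{j\le h}
\end{equation}
in finite dimensional distributions in $t>0$.
\end{theorem}

We set $\log 0=-\infty$. It is part of the conclusion that the left side of \eqref{eq:main} is finite with probability tending to one.

Theorem \ref{thm:main} contains the main result \cite[Theorem 1.4]{Ahn23}.\footnote{Numbering refers to the arXiv version of January 2022, where independence is a standing assumption and $\tr$ is normalized. We exclude zero factors only so that $\tau$ is defined. Under the support condition of \cite{Ahn23}, replacing zero factors by Haar unitaries changes the first $\lfloor tN\rfloor$ factors with probability $o(1)$.} That result assumes right unitary invariance, condition \eqref{eq:clock}, and a support condition: the squared singular values of each factor lie in a fixed compact subset of $\R_{>0}$ with probability $1-o(1/N)$, uniformly in $m$. It was anticipated in \cite{Ahn23} that the lower bound could be dropped. Theorem \ref{thm:main} shows that neither bound is needed.

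For identically distributed factors, Markov's inequality gives the following.

\begin{corollary}
Suppose that for each $N$ the factors are i.i.d., isotropic and almost surely nonzero, and that $N\tau(X^{(N)}(1))$ converges in $L^1$ to a constant $\mathfrak a>0$. Then \eqref{eq:main} holds with $\gamma(t)=\mathfrak at$.
\end{corollary}

Singular factors are allowed. For example, uniformly random orthogonal projections of rank $\lfloor N/2\rfloor$ satisfy the hypothesis with $\mathfrak a=1$.

\subsection{Discussion}

The limit was first found for Ginibre and truncated unitary factors, whose singular values are determinantal \cite{ABK19,LWW23,Ahn22}. For general invariant factors, \cite{Ahn23} applies difference operators to multivariate Bessel generating functions, refines the $S$-transform asymptotics of Gorin and Sun \cite{GS22}, and estimates the resulting sums. The determinantal structure of $\bxi$ is then used to pass from moments to distributions. We know of no other earlier proof, and none of these steps appears below.

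Several of our ingredients are borrowed. The state space in Section \ref{sec:observables} and the Gaussian matrices in Section \ref{sec:limit} come from the work of Olshanski and Vershik \cite{OV96} on infinite Hermitian matrices. Assiotis and Mirsajjadi \cite{AM26} constructed the edge limit of $\sY^{(N)}$ on this space, from general initial data, using consistency in $N$. See also \cite{Mir26} for its kernel and the positivity of its coordinates.

The closest work in technique is that of Assiotis and Li \cite{AL26}. They prove uniqueness for the limiting dynamics by observing that products of reciprocal characteristic polynomials determine laws and are dual to finite dimensional diffusions. Lemma \ref{lem:criterion} and formula \eqref{eq:duality} below are versions of these two facts. The idea of following finitely many vectors through a long product appears in Hanin and Nica \cite{HN20} for one vector, and in Li, Nica and Roy \cite{LNR22} for the Gram matrix of several. The replacement method is Lindeberg's \cite{Lin22}.

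What we add is that these observables suit Lindeberg's method especially well (Propositions \ref{prop:swap} and \ref{prop:step}). The outcome is the non-asymptotic comparison in Theorem \ref{thm:compare}.

\subsection{Method}

Consider a product of the functions $\det(1+z|Y(M)|^2)^{-1}$ over finitely many pairs $(z,M)$ with $z>0$. After averaging, it depends on the $m$th factor only through an expression
\[ \E\, e^{-\Tr(B|X(m)|^2)}, \]
where $B\ge0$ is built from the other factors. If $\tr|X(m)|^2=1$ and the singular values are fixed, then $\Tr(B|X(m)|^2)/\Tr B$ has mean one and fluctuations of order at most $\tau^{1/2}$, where $\tau=\tau(X(m))$. A Brownian increment of duration $\tau$ gives the same mean and nearly the same variance. Exchanging the two therefore costs $O(\tau^{3/2}+\tau/N)$. This bound is uniform in $B$, so no information about the rest of the product is required. Under \eqref{eq:clock} the costs sum to $o(1)$.

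\subsection{Organization}

Section \ref{sec:observables} introduces the observables and the replacement inequality. Section \ref{sec:limit} treats Brownian motion and proves Theorem \ref{thm:limit}. Section \ref{sec:step} estimates the cost of one replacement, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Besides basic weak convergence theory, we use only It\^o's formula, L\'evy's characterization of Brownian motion, uniqueness in law for stochastic differential equations with locally Lipschitz coefficients, and the existence of transition densities for elliptic diffusions.

\section{Reciprocal Characteristic Polynomials}\label{sec:observables}

This section establishes two properties of our observables. They are stable under replacement of factors, and they detect convergence of the largest eigenvalues.

For $A\ge0$ and $z>0$, define
\begin{equation}\label{eq:gauss}
\phi_z(A) := \det(1+zA)^{-1} = \E\, e^{-z\,g^*Ag}.
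\end{equation}
Here $g$ is a standard complex Gaussian vector, so that the $|g_j|^2$ are independent exponential variables of mean one. The second equality follows by diagonalizing $A$.

\begin{definition}
For random $N\times N$ matrices $Q,Q'\ge0$, let
\[ \delta(Q,Q') := \sup_{B\ge0}\big|\E\, e^{-\Tr(BQ)} - \E\, e^{-\Tr(BQ')}\big|, \]
the supremum being over deterministic $B$.
\end{definition}

\begin{proposition}\label{prop:swap}
Let $X(1),\ldots,X(M)$ and $X'(1),\ldots,X'(M)$ be two sequences of independent isotropic $N\times N$ matrices, with partial products $Y$ and $Y'$, where $Y(0)=Y'(0)=1_N$. For any $z_1,\ldots,z_k>0$ and integers $0\le M_1,\ldots,M_k\le M$,
\[ \bigg|\E\prod_{i=1}^k\phi_{z_i}\big(|Y(M_i)|^2\big) - \E\prod_{i=1}^k\phi_{z_i}\big(|Y'(M_i)|^2\big)\bigg| \le \sum_{m=1}^M\delta\big(|X(m)|^2,|X'(m)|^2\big). \]
\end{proposition}

Some of the trace of a large matrix may be carried by eigenvalues which tend to zero. We therefore record the trace as an extra coordinate.

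\begin{definition}
Let
\[ \Omega := \Big\{(a,s)\in\R^{\mathbb N}\times\R : a_1\ge a_2\ge\cdots\ge0,\ \textstyle\sum_j a_j\le s\Big\} \]
with the product topology. For $A\ge0$, let $\spec(A)\in\Omega$ consist of the eigenvalues of $A$, padded with zeros, together with $s=\Tr A$. For $z>0$ set
\[ \phi_z(a,s) := e^{-z(s-\sum_ja_j)}\prod_{j\ge1}\frac1{1+za_j}\in(0,1], \]
so that $\phi_z(\spec(A))=\phi_z(A)$.
\end{definition}

The set $\Omega$ is closed by Fatou's lemma. Hence it is Polish, and each set $\{s\le R\}$ is compact. The \emph{observables} of a random vector $(\omega_1,\ldots,\omega_n)\in\Omega^n$ are the numbers
\[ \E\prod_{i=1}^k\phi_{z_i}(\omega_{\ell_i}), \qquad k\ge1,\quad z_i>0,\quad 1\le\ell_i\le n, \]
where repetitions are allowed.

\begin{lemma}\label{lem:criterion}
The law of a random vector in $\Omega^n$ is determined by its observables. Suppose that along a sequence of such vectors all observables converge and the $s$-coordinates have bounded expectations. Then the sequence converges in distribution, and the limit has the limiting observables.
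\end{lemma}

We turn to the proofs.

\begin{proof}[Proof of Proposition \ref{prop:swap}]
Changing the factors one at a time, we may assume that the two sequences differ only at one index $m$. Let $I=\{i:M_i\ge m\}$, and put
\[ R := Y(m-1), \qquad L_i := X(M_i)\cdots X(m+1)\quad(i\in I), \qquad w := \prod_{i\notin I}\phi_{z_i}\big(|Y(M_i)|^2\big), \]
with $L_i=1_N$ if $M_i=m$. For deterministic $A\ge0$, define
\[ F(A) := \E\prod_{i\in I}\phi_{z_i}(L_iAL_i^*). \]

We claim that $F(A)$ depends only on the spectrum of $A$. Indeed, $XAX^*$ has the same spectrum as $A^{1/2}|X|^2A^{1/2}$. If $X$ is isotropic, the law of this spectrum does not change when $A$ is conjugated by a unitary. By independence, the spectra of the matrices
\[ A_0=A,\qquad A_\ell = X(m+\ell)A_{\ell-1}X(m+\ell)^* \]
therefore form a Markov chain started from the spectrum of $A$. Since $L_iAL_i^*=A_{M_i-m}$, the claim follows.

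Let $K:=X(m)R$. For $i\in I$ we have $Y(M_i)=L_iK$, so $|Y(M_i)|^2$ has the spectrum of $L_iKK^*L_i^*$. Also $KK^*$ has the spectrum of $K^*K=R^*|X(m)|^2R$. Conditioning on the first $m$ factors and using the claim, we get
\[ \E\prod_{i=1}^k\phi_{z_i}\big(|Y(M_i)|^2\big) = \E\big[w\,F(KK^*)\big] = \E\big[w\,F(R^*|X(m)|^2R)\big]. \]
Now apply \eqref{eq:gauss} to each factor in the definition of $F$, with Gaussian vectors $g^{(i)}$ independent of each other and of the matrices. The last expression becomes
\[ \E\big[w\,e^{-\Tr(B|X(m)|^2)}\big], \qquad B := \sum_{i\in I}z_iv_iv_i^*\ge0,\qquad v_i := RL_i^*g^{(i)}. \]
The pair $(w,B)$ is independent of the $m$th factor, and has the same law for both sequences. As $0<w\le1$, conditioning on $(w,B)$ bounds the difference by $\delta(|X(m)|^2,|X'(m)|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
We have
\[ \log\phi_z(a,s) = -zs+\sum_{j\ge1}\big(za_j-\log(1+za_j)\big). \]
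Since $a_j\le s/j$, the $j$th summand lies in $[0,z^2s^2/j^2]$. Thus $\phi_z$ is continuous on $\Omega$.

The function $z\mapsto1/\phi_z(a,s)$ extends to an entire function. Its zeros are the points $-1/a_j$ with $a_j>0$, and its derivative at $0$ is $s$. So its values at positive rationals determine $(a,s)$. Consequently
\[ \iota(\omega_1,\ldots,\omega_n) := \big(\phi_z(\omega_\ell)\big)_{z\in\mathbb Q_{>0},\,\ell\le n} \]
is a continuous injection of $\Omega^n$ into a countable power of $[0,1]$. If $\mu$ is a law on $\Omega^n$, its observables include all joint moments of $\iota_*\mu$, and so determine $\iota_*\mu$. They then determine $\mu(\mathcal K)=\iota_*\mu(\iota(\mathcal K))$ for every compact $\mathcal K$, and hence $\mu$.

For the second assertion, Markov's inequality and the compactness of $\{s\le R\}$ give tightness. Each $\phi_z$ is bounded and continuous, so every subsequential limit has the limiting observables. By the first assertion these limits coincide.
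\end{proof}

\section{The Limiting Process}\label{sec:limit}

In this section we prove Theorem \ref{thm:limit} and compute the observables of the limit. Set
\[ \sZ(t) := e^{-Nt/4}\,\sY^{(N)}(t/4)^*, \qquad \sS(t) = \sS^{(N)}(t) := |\sZ(t)|^2. \]
The eigenvalues of $\sS^{(N)}(t)/N$ are then $\exp\big(\xi_j^{(N)}(\frac t4)-\frac{Nt}2-\log N\big)$.

Because $d\sW\,d\sW=0$, the equation for $\sY^{(N)}$ has the same form in the It\^o sense. With $\widetilde\sW(t):=\sW(t/4)^*$, we obtain the linear equation
\[ d\sZ = d\widetilde\sW\,\sZ-\tfrac N4\sZ\,dt,\qquad \sZ(0)=1_N. \]
In particular $\sZ$ has moments of all orders, bounded on compact time intervals. For $u\le t$, the increment $\sZ(t)\sZ(u)^{-1}$ is independent of the path up to time $u$ and is distributed as $\sZ(t-u)$. The law of $\widetilde\sW$ is invariant under unitary conjugation, so $\sZ(t)$ is isotropic.

Since $d\widetilde\sW^*d\widetilde\sW=\frac N21_N\,dt$, It\^o's formula gives
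\begin{equation}\label{eq:S}
d\sS = \sZ^*\,d\sH\,\sZ, \qquad d\sS_{ij}\,d\sS_{pq} = \sS_{iq}\sS_{pj}\,dt.
\end{equation}
Here $\sH:=\widetilde\sW+\widetilde\sW^*$ is a standard Hermitian Brownian motion, that is, $d\sH_{ij}\,d\sH_{pq}=\delta_{iq}\delta_{jp}\,dt$. Thus $\sS$ is a martingale, with $\E\,\sS(t)=1_N$.

\begin{lemma}\label{lem:project}
Let $V$ be a deterministic $N\times k$ matrix of rank $k$, and let $J=(V^*V)^{1/2}$. The processes $V^*\sS^{(N)}(t)V$ and $J\,\sS^{(k)}(t)J$ have the same law.
\end{lemma}

\begin{proposition}\label{prop:limit}
There is an $\Omega$-valued process $\omega(t)=(a(t),s(t))$, $t>0$, with the following properties.
\begin{enumerate}[(i)]
\item $\spec(\sS^{(N)}(t)/N)$ converges to $\omega(t)$ in finite dimensional distributions.
\item If $z_i>0$ and $t_i^{(N)}\to t_i>0$ for $1\le i\le k$, then
\begin{equation}\label{eq:duality}
\lim_{N\to\infty}\E\prod_{i=1}^k\phi_{z_i}\big(\sS^{(N)}(t_i^{(N)})/N\big) = \E\exp\Big(-\sum_{i=1}^kz_i\,\sS^{(k)}_{ii}(t_i)\Big) = \E\prod_{i=1}^k\phi_{z_i}(\omega(t_i)).
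\end{equation}
\item For every $t>0$ and $h\ge1$, we have $a_h(t)>0$ almost surely.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:limit} follows from (i) and (iii), with
\begin{equation}\label{eq:xi}
\xi_j(t) = \log a_j(t).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:project}]
The process $G:=V^*\sS^{(N)}V$ is positive definite at all times, because $\sZ$ is invertible. The matrix $\Theta:=\sZ VG^{-1/2}$ satisfies $\Theta^*\Theta=1_k$. By L\'evy's characterization, $\sH':=\int\Theta^*\,d\sH\,\Theta$ is a standard $k\times k$ Hermitian Brownian motion. From \eqref{eq:S},
\[ dG = G^{1/2}\,d\sH'\,G^{1/2}, \qquad G(0)=J^2. \]
The same computation with $(k,J)$ in place of $(N,V)$ shows that $J\,\sS^{(k)}J$ solves this equation too. The coefficients are smooth on the open cone of positive definite matrices, which neither solution leaves. So the two solutions have the same law.
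\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Take $N\ge k$. Let $\sqrt N\,V_N$ be an $N\times k$ matrix of independent standard complex Gaussians, independent of the Brownian motions, and let $J_N=(V_N^*V_N)^{1/2}$. By \eqref{eq:gauss}, and by Lemma \ref{lem:project} applied conditionally on $V_N$,
\begin{align*}
\E\prod_{i=1}^k\phi_{z_i}\big(\sS^{(N)}(t_i^{(N)})/N\big)
&= \E\exp\Big(-\sum_{i=1}^kz_i\big(V_N^*\,\sS^{(N)}(t_i^{(N)})V_N\big)_{ii}\Big)\\
&= \E\exp\Big(-\sum_{i=1}^kz_i\big(J_N\,\sS^{(k)}(t_i^{(N)})J_N\big)_{ii}\Big).
\end{align*}
The law of large numbers gives $J_N\to1_k$ in probability. Continuity of $\sS^{(k)}$ and bounded convergence yield the first equality in \eqref{eq:duality}.

Since $\E\Tr\sS^{(N)}(t)/N=1$, Lemma \ref{lem:criterion} now shows that the finite dimensional distributions of $\spec(\sS^{(N)}(t)/N)$ converge. Their limits are consistent, and Kolmogorov's extension theorem provides $\omega$. This proves (i) and (ii).

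For (iii), fix $t$ and $h$, write $\omega(t)=(a,s)$, and take $k=h+1$. Let $g^{(1)},g^{(2)},\ldots$ be independent standard complex Gaussian vectors in $\C^k$, independent of $\omega(t)$, and set
\[ G := \Big(s-\sum_ja_j\Big)1_k+\sum_ja_j\,g^{(j)}g^{(j)*}. \]
The series converges almost surely because $\sum_ja_j<\infty$. Integrating out the Gaussians and using \eqref{eq:duality},
\[ \E\, e^{-\sum_iz_iG_{ii}} = \E\prod_{i=1}^k\phi_{z_i}(\omega(t)) = \E\, e^{-\sum_iz_i\sS^{(k)}_{ii}(t)} \qquad (z_1,\ldots,z_k>0). \]
So the diagonals of $G$ and $\sS^{(k)}(t)$ have the same law. Both matrices are invariant in law under unitary conjugation. Hence $\Tr(BG)$ is distributed as $\Tr(B\,\sS^{(k)}(t))$ for every Hermitian $B$, and $G$ is distributed as $\sS^{(k)}(t)$.

On the event $a_h=0$, the matrix $G$ is a scalar plus a matrix of rank at most $k-2$, so it has a repeated eigenvalue. On the other hand, $\sY^{(k)}$ is an elliptic diffusion on $\GL(k,\C)$, so $\sZ(t)$ has a density on $\C^{k\times k}$. The matrices $Z$ for which $|Z|^2$ has a repeated eigenvalue form a null set, being the zero set of a nonzero real polynomial (the discriminant). Therefore $\PP(a_h=0)=0$.
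\end{proof}

\section{Estimates for a Single Factor}\label{sec:step}

Here we compare one factor with one Brownian increment. Fix $N\ge2$ and numbers $x_1,\ldots,x_N\ge0$ with average $1$. Let $U$ be a Haar unitary matrix, and put
\begin{equation}\label{eq:Q}
Q := U\diag(x_1,\ldots,x_N)U^*, \qquad \tau := \frac1{N^2}\sum_{j=1}^N(x_j-1)^2\in[0,1].
\end{equation}

\begin{proposition}\label{prop:step}
We have $\delta\big(Q,\sS^{(N)}(\tau)\big)\le C\,(\tau^{3/2}+\tau/N)$.
\end{proposition}

This follows from a matching of moments.

\begin{lemma}\label{lem:moments}
Let $A$ be either $Q$ or $\sS^{(N)}(\tau)$. Let $P\ge0$ be deterministic with $\Tr P=1$, and put $\eta:=\Tr(PA)-1$. Then
\[ \E\,\eta=0, \qquad \big|\E\,\eta^2-\tau\Tr(P^2)\big|\le\tau^2+\tau/N, \qquad \E\,\eta^4\le C\tau^2. \]
\end{lemma}

\begin{proof}
By unitary invariance we may take $P=\diag(p_1,\ldots,p_N)$. Then $\eta=\sum_ip_i\eta_i$, where the variables $\eta_i:=A_{ii}-1$ are exchangeable. In both cases $\E A=1_N$, so $\E\,\eta=0$. By convexity, $\E\,\eta^4\le\E\,\eta_1^4$. Write $r:=\Tr(P^2)\in[1/N,1]$.

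\emph{The case $A=Q$.} With $d_j:=x_j-1$, we have $\sum_jd_j=0$ and $\eta_1=\sum_jd_j|U_{1j}|^2$. Let $E_1,\ldots,E_N$ be independent exponential variables of mean one, with sum $\Gamma$. The vector $(E_j/\Gamma)_j$ is independent of $\Gamma$ and is distributed as $(|U_{1j}|^2)_j$. Hence
\[ \E\,\Gamma^n\cdot\E\,\eta_1^n = \E\Big(\sum_jd_j(E_j-1)\Big)^n. \]
The second and fourth cumulants of $E_j$ are $1$ and $6$. Taking $n=2$ and $n=4$ therefore gives
\[ N(N+1)\,\E\,\eta_1^2 = N^2\tau, \qquad N^4\,\E\,\eta_1^4\le3\Big(\sum_jd_j^2\Big)^2+6\sum_jd_j^4\le9N^4\tau^2. \]
Since $\sum_i\eta_i=0$, exchangeability gives $\E\,\eta_1\eta_2=-\E\,\eta_1^2/(N-1)$. Thus
\[ \E\,\eta^2 = \frac{N\tau}{N+1}\Big(r-\frac{1-r}{N-1}\Big) = \tau r-\tau\,\frac{N-r}{N^2-1}, \]
and the last fraction lies in $[0,1/N]$.

\emph{The case $A=\sS^{(N)}(\tau)$.} By \eqref{eq:S}, the martingale $\sS_{11}$ starts at $1$ and satisfies $d\sS_{11}\,d\sS_{11}=\sS_{11}^2\,dt$. So $\E\,\sS_{11}(t)^n=e^{n(n-1)t/2}$, and
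\[ \E\,\eta_1^4 = e^{6\tau}-4e^{3\tau}+6e^{\tau}-3\le C\tau^2, \]
because the middle expression vanishes to second order at $\tau=0$. Next let
\[ f_1(t) := \E\sum_{i,j}p_ip_j\,\sS_{ii}(t)\sS_{jj}(t), \qquad f_2(t) := \E\sum_{i,j}p_ip_j\,\sS_{ij}(t)\sS_{ji}(t). \]
By \eqref{eq:S}, $f_1'=f_2$ and $f_2'=f_1$, with $f_1(0)=1$ and $f_2(0)=r$. Hence
\[ \E\,\eta^2 = f_1(\tau)-1 = \cosh\tau-1+r\sinh\tau. \]
This differs from $\tau r$ by at most $e^\tau-1-\tau\le\tau^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
For all $b\ge0$ and $u\ge-1$,
\begin{equation}\label{eq:taylor}
\Big|e^{-b(1+u)}-e^{-b}\big(1-bu+\tfrac12b^2u^2\big)\Big|\le16\,|u|^3.
\end{equation}
For $u\ge-\frac12$ this is Taylor's theorem, since on $[-\frac12,\infty)$ the third derivative in $u$ is at most $b^3e^{-b/2}\le11$ in absolute value. For $-1\le u<-\frac12$, the left side is at most $2\le16|u|^3$.

Any $B\ge0$ can be written as $bP$, with $b\ge0$ and $P$ as in Lemma \ref{lem:moments}. For either choice of $A$ we have $\Tr(BA)=b(1+\eta)$ with $\eta\ge-1$. Put $u=\eta$ in \eqref{eq:taylor} and take expectations. Using the lemma, the bound $\E|\eta|^3\le(\E\,\eta^4)^{3/4}$, and $\frac12b^2e^{-b}\le1$, we find
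\[ \Big|\E\, e^{-\Tr(BA)}-e^{-b}\big(1+\tfrac12b^2\tau\Tr(P^2)\big)\Big|\le C\,(\tau^{3/2}+\tau/N). \]
The term subtracted on the left is the same for both choices of $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat factors with deterministic singular values, and then condition.

\begin{theorem}\label{thm:compare}
Let $N\ge2$. Let $X(1),\ldots,X(M)$ be independent isotropic $N\times N$ matrices with deterministic singular values and $\tr|X(m)|^2=1$. Put $\tau_m=\tau(X(m))$ and $\theta_m=\tau_1+\cdots+\tau_m$, with $\theta_0=0$. For any $z_1,\ldots,z_k>0$ and integers $0\le M_1,\ldots,M_k\le M$,
\[ \bigg|\E\prod_{i=1}^k\phi_{z_i}\big(|Y(M_i)|^2\big)-\E\prod_{i=1}^k\phi_{z_i}\big(\sS^{(N)}(\theta_{M_i})\big)\bigg|\le C\sum_{m=1}^M\Big(\tau_m^{3/2}+\frac{\tau_m}N\Big). \]
\end{theorem}

\begin{proof}
By isotropy, $|X(m)|^2$ is distributed as a matrix of the form \eqref{eq:Q} with $\tau=\tau_m$. The increments $X'(m):=\sZ(\theta_m)\sZ(\theta_{m-1})^{-1}$ are independent and isotropic. Their partial products are $\sZ(\theta_m)$, and $|X'(m)|^2$ is distributed as $\sS^{(N)}(\tau_m)$. Apply Propositions \ref{prop:swap} and \ref{prop:step}.
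\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Divide each factor by $(\tr|X^{(N)}(m)|^2)^{1/2}$. This preserves independence, isotropy, the variables $\tau_m:=\tau(X^{(N)}(m))$, and the left side of \eqref{eq:main}. We may thus assume $\tr|X^{(N)}(m)|^2=1$. The left side of \eqref{eq:main} then lists the logarithms of the top $h$ eigenvalues of
\[ A_N(t) := \tfrac1N\big|X^{(N)}(\lfloor tN\rfloor)\cdots X^{(N)}(1)\big|^2. \]
Isotropy gives $\E|X^{(N)}(m)|^2=1_N$, so $\E\Tr A_N(t)=1$ by independence.

Fix $z_1,\ldots,z_k>0$ and times $t_1,\ldots,t_k\in(0,T]$, not necessarily distinct. We show that
\begin{equation}\label{eq:goal}
\lim_{N\to\infty}\E\prod_{i=1}^k\phi_{z_i}\big(A_N(t_i)\big) = \E\prod_{i=1}^k\phi_{z_i}\big(\omega(\gamma(t_i))\big).
\end{equation}

First, the time increments are uniformly small. Set $\cV_N(0)=\gamma(0)=0$. For each fixed $n$, condition \eqref{eq:clock} gives
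\[ \max_{m\le TN}\tau_m\le\max_{1\le j\le n}\Big(\cV_N\big(\tfrac{jT}n\big)-\cV_N\big(\tfrac{(j-1)T}n\big)\Big)\longrightarrow\max_{1\le j\le n}\Big(\gamma\big(\tfrac{jT}n\big)-\gamma\big(\tfrac{(j-1)T}n\big)\Big) \]
in probability. The right side tends to $0$ as $n\to\infty$, by uniform continuity of $\gamma$ on $[0,T]$. Hence $\max_{m\le TN}\tau_m\to0$ in probability, and so
\[ \varepsilon_N := \sum_{m\le TN}\Big(\tau_m^{3/2}+\frac{\tau_m}N\Big)\le\cV_N(T)\Big(\max_{m\le TN}\tau_m^{1/2}+\frac1N\Big)\longrightarrow0 \quad\text{in probability}. \]

Let $\cX_N$ be the $\sigma$-algebra generated by the singular values of the factors. Given $\cX_N$, the factors are still independent and isotropic. Define the deterministic function
\[ \Psi_N(u_1,\ldots,u_k) := \E\prod_{i=1}^k\phi_{z_i}\big(\sS^{(N)}(u_i)/N\big), \qquad u_i\ge0. \]
Theorem \ref{thm:compare}, applied conditionally and with $z_i/N$ in place of $z_i$, gives
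\[ \bigg|\E\Big[\prod_{i=1}^k\phi_{z_i}\big(A_N(t_i)\big)\,\Big|\,\cX_N\Big]-\Psi_N\big(\cV_N(t_1),\ldots,\cV_N(t_k)\big)\bigg|\le C\varepsilon_N. \]
Formula \eqref{eq:duality} holds along every sequence of times converging to $(\gamma(t_1),\ldots,\gamma(t_k))$. So by \eqref{eq:clock}, passing to almost surely convergent subsequences, the $\Psi_N$ term converges in probability to the right side of \eqref{eq:goal}. The conditional expectation therefore does too. Since it lies in $[0,1]$, taking expectations proves \eqref{eq:goal}.

By \eqref{eq:goal} and Lemma \ref{lem:criterion}, $\spec(A_N(t))$ converges to $\omega(\gamma(t))$ in finite dimensional distributions. In particular, the top $h$ eigenvalues converge to $a_1(\gamma(t)),\ldots,a_h(\gamma(t))$, jointly over any finite set of times. These limits are almost surely positive by Proposition \ref{prop:limit}(iii), because $\gamma(t)>0$. Taking logarithms and recalling \eqref{eq:xi}, we obtain \eqref{eq:main}.
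\end{proof}

\end{document}
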